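\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\scrK}{\mathscr{K}}
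\newcommand{\ur}{\mathrm{ur}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Orth}{O}
\numberwithin{equation}{section}

\title{Zero-cycles of even degree on Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Kummer variety over a number field. Balestrieri and Newton showed that the Brauer-Manin obstruction controls $0$-cycles of odd degree on $X$, provided that it controls rational points over all finite extensions. We treat the remaining degrees. If $X$ has $0$-cycles of degree $\delta$ everywhere locally, we prove that there is no Brauer-Manin obstruction in degree $8\delta$, whatever the dimension of $X$. We then drop the hypothesis on rational points. Assuming only the finiteness of Tate-Shafarevich groups, we bound the index of $X$ in terms of the $2$-division field alone. For example, every Kummer variety attached to an abelian variety over $\Q$ with rational $2$-torsion then has a $0$-cycle of degree $64$.
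\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$. The degrees of the $0$-cycles on $X$ are the multiples of a positive integer, the \defi{index} of $X$. It is divisible by the \defi{local index}, the least common multiple of the indices of $X$ over the completions of $k$. A conjecture of Colliot-Th\'el\`ene and Sansuc and of Kato and Saito predicts that the Brauer-Manin obstruction accounts for any difference between the two.

For a variety $X$ that becomes a Kummer variety over $\kbar$, Balestrieri and Newton proved the following in \cite[Theorem 1.1]{BN18}. If the $d$-primary Brauer-Manin obstruction is the only obstruction to the existence of rational points on $X$ over every finite extension of $k$, then it is the only obstruction to the existence of $0$-cycles of degree $\delta$, for $\delta$ coprime to $d$. The index of a Kummer variety of dimension $g$ divides $4^g$, so the case that matters is $d=2$. The theorem then decides whether the index is $1$, and gives no further information when it is not. Its hypothesis is also a strong one: the version for weak approximation forces the ranks of quadratic twists to be unbounded (see \cite{HP}).

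Our main result has no hypothesis on rational points. We write $(\Sha)$ for the standard conjecture that the $2$-primary part of the Tate-Shafarevich group of every abelian variety over every finite extension of $k$ is finite.

\begin{thm}\label{thm:sha}
Assume $(\Sha)$. Let $A$ be an abelian variety over $k$ of dimension at least $2$, let $T$ be a torsor under $A[2]$, and let $X$ be the associated Kummer variety.
\begin{enumerate}
\item Suppose that the points of $A[2]$ are rational. If $T$ has a $0$-cycle of degree $\delta$ over every completion of $k$, then $X$ has a $0$-cycle of degree $8\delta$.
\item In general, $X$ has a $0$-cycle of degree $2^{n+5}n$, where $n=[k(A[2]):\Q]$.
\end{enumerate}
\end{thm}

Thus, for all multiples of an integer that does not depend on the dimension, the conclusion of Balestrieri and Newton's theorem follows from $(\Sha)$ alone. Nothing is assumed about the polarisations, endomorphisms, reduction or root numbers of $A$. There is a consequence for the period-index problem, where the classical bound for a torsor of period $2$ is $4^g$.

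\begin{cor}\label{cor:period}
Assume $(\Sha)$. Every torsor of period $2$ under $A$ has index dividing $2^{n+6}n$, with $n$ as above. In particular, the index divides $128$ if $k=\Q$ and the points of $A[2]$ are rational.
\end{cor}

Our second result is unconditional and applies to all Kummer varieties. It says that the Brauer-Manin obstruction never costs more than a factor of $8$.

\begin{thm}\label{thm:eight}
Let $X$ be a Kummer variety over $k$.
\begin{enumerate}
\item If $X$ has a $0$-cycle of degree $\delta$ over every completion of $k$, then there is no Brauer-Manin obstruction to the existence of a $0$-cycle of degree $8\delta$ on $X$.
\item If $X(\A_k)\neq\emptyset$, then $X(\A_l)^{\Br X_l}\neq\emptyset$ for infinitely many extensions $l/k$ of degree $8$.
\end{enumerate}
\end{thm}

Some extension is needed in (2), by the examples of \cite{LvL}. Under the original hypothesis of \cite{BN18} we obtain the following.

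\begin{cor}\label{cor:index}
Let $X$ be a Kummer variety over $k$. Suppose that $X(\A_l)^{\Br X_l}\neq\emptyset$ implies $X(l)\neq\emptyset$, for all finite extensions $l/k$. Then:
\begin{enumerate}
\item for every $\delta\in\Z$, the $2$-primary Brauer-Manin obstruction is the only obstruction to the existence of a $0$-cycle of degree $\delta$ on $X$;
\item the index of $X$ is $1$, $2$, $4$ or $8$ times its local index;
\item if $X(\A_k)\neq\emptyset$, then $X$ has a point over an extension of degree $8$.
\end{enumerate}
For \textup{(3)}, the hypothesis is needed only when $[l:k]=8$.
\end{cor}

Part (1) comes from Theorem~\ref{thm:transfer}, which removes the condition $\gcd(d,\delta)=1$ from \cite[Theorem 1.1]{BN18} and from its analogue for weak approximation. That argument follows the strategy of Liang \cite{Liang}. Ieronymou \cite{Ier} had already treated all degrees on K3 surfaces, while \cite{BN21} retains the coprimality condition for Kummer varieties of dimension at least $3$. The proof of Theorem~\ref{thm:eight} uses multiplication by odd integers, an idea found in the work of Creutz and Viray and in Skorobogatov's appendix to it \cite{CV}. We determine its action on the Brauer group exactly, modulo constants.

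Theorem~\ref{thm:sha} rests on Swinnerton-Dyer's method, which was applied to Kummer varieties in \cite{SSD}, \cite{HS}, \cite{Har} and \cite{Mor}. Those papers find rational points by making the Selmer group of a quadratic twist of $A$ small, and this imposes conditions on $A$ and $T$. Our key observation is that one can leave $A$ alone and twist the Kummer variety by \emph{translations}. We write the class of $T$ as a sum of two classes and move the two summands simultaneously. The abelian varieties whose Selmer groups have to be controlled are then Prym varieties of general curves on Hilbert squares, and we can make these as generic as we need. Twisting two curves at once in order to produce $0$-cycles is an idea of Colliot-Th\'el\`ene, Scavia and Skorobogatov \cite{CTSS}, who used hyperelliptic curves. We lower Selmer ranks one prime at a time, in the manner of Mazur and Rubin \cite{MR}.

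\begin{remark}
One would like to deduce from $(\Sha)$ that the Brauer-Manin obstruction is the only one in every degree, on every Kummer variety. We do not prove this. Our construction cannot reach odd degrees, because addition gives only a correspondence of degree $2$ between Kummer varieties (Lemma~\ref{lem:sum}). Moreover, the local condition in Theorem~\ref{thm:sha}(1) concerns $T$, and so is stronger than the one in Theorem~\ref{thm:eight}(1). We do not know whether the constant $8$ is optimal.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:Kummer} collects the facts we need about Kummer varieties. Section~\ref{sec:Brauer} studies their Brauer groups, and Section~\ref{sec:transfer} deduces Theorem~\ref{thm:eight} and Corollary~\ref{cor:index}. The remaining sections depend only on Section~\ref{sec:Kummer}. In Section~\ref{sec:Selmer} we twist a pair of double covers of curves, in Section~\ref{sec:curves} we construct suitable covers, and in Section~\ref{sec:main} we prove Theorem~\ref{thm:sha} and Corollary~\ref{cor:period}.

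\subsection{Notation and terminology}
Throughout, $k$ is a number field with algebraic closure $\kbar$ and absolute Galois group $\Gamma_k$. A place is \defi{odd} if it is finite and does not divide $2$. For a variety $X$ over $k$, we write $X_l$ for its base change to an extension $l$, we put $\Xbar=X_{\kbar}$, and we let $\Br_0X$ be the image of $\Br k$ in $\Br X$. Cohomology is \'etale or Galois cohomology. The $d$-primary part of an abelian group $G$ is $G\{d\}$. A superscript $t\in k^\times$ denotes the twist by $k(\sqrt t)/k$ with respect to a given involution. We use without comment that a $0$-cycle on a smooth projective variety can be moved into any dense open subset.

\section{Kummer varieties}\label{sec:Kummer}

Let $A$ be an abelian variety of dimension $g\geq2$ over $k$.

\begin{defn}
Let $\alpha\in\HH^1(k,A[2])$ be the class of a torsor $T$. Twisting multiplication by $2$ by $T$ gives a $2$-covering $\rho:V_\alpha\to A$ with $\rho^{-1}(0)=T$. The involution $\iota(y)=y-\rho(y)$ of $V_\alpha$ has fixed locus $T$. Let $\widetilde V_\alpha$ be the blow-up of $V_\alpha$ along $T$. The smooth projective variety $X_\alpha=\widetilde V_\alpha/\iota$ is the \defi{Kummer variety} associated to $T$. As in \cite{BN18}, we write $\scrK_{k,g}$ for the family of smooth projective varieties over $k$ that become Kummer varieties of dimension $g$ over $\kbar$.
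\end{defn}

Let $X\in\scrK_{k,g}$. Then $\Xbar$ is simply connected \cite{Spa}. The group $\Br\Xbar$ is isomorphic to the Brauer group of an abelian variety over $\kbar$, and $\Br X/\Br_0X$ is finite (see \cite[Proposition 2.7, Corollary 2.8]{SZ}). In particular $\Br\Xbar$ is divisible, so $\HH^3(\Xbar,\Z_p)$ is torsion-free for every prime $p$.

The exceptional divisor of $X_\alpha$ is $T\times\PP^{g-1}$, so the index of $X_\alpha$ divides $4^g$. Translation by $A[2]$ commutes with $\iota$ and induces an action on $X_\alpha$. For $e\in A[2](k)$ and $t\in k^\times$, let $t\cdot e\in\HH^1(k,A[2])$ be the image of the quadratic character of $t$ under $1\mapsto e$. The twist of $X_\alpha$ by $t$, with respect to translation by $e$, is $X_{\alpha+t\cdot e}$.

\begin{lemma}\label{lem:sum}
If $X_\alpha$ and $X_\beta$ have $0$-cycles of degrees $\delta$ and $\delta'$, then $X_{\alpha+\beta}$ has a $0$-cycle of degree $2\delta\delta'$.
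\end{lemma}

\begin{proof}
Addition gives a surjection $V_\alpha\times V_\beta\to V_{\alpha+\beta}$ compatible with the involutions. So a dense open subset of $(V_\alpha\times V_\beta)/(\iota,\iota)$ maps to $X_{\alpha+\beta}$ and is a finite double cover of an open subset of $X_\alpha\times X_\beta$. Move the product of the two $0$-cycles into the latter, pull it back, and push it forward.
\end{proof}

\section{Controlling the Brauer group under multiplication maps and over field extensions}\label{sec:Brauer}

In this section we compare Brauer classes through their geometric cohomology classes. Let $X$ be smooth, projective and geometrically simply connected, and let $\mu$ be $\mu_{p^r}$ or $\mu_{p^\infty}$. Since $\HH^1(\Xbar,\mu)=0$, the Hochschild-Serre spectral sequence gives an exact sequence
\begin{equation}\label{eq:HS}
\HH^2(k,\mu)\to\HH^2(X,\mu)\to\HH^2(\Xbar,\mu)^{\Gamma_k}\to\HH^3(k,\mu).
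\end{equation}
The group $\HH^2(X,\mu)$ surjects onto the $p^r$-torsion, respectively the $p$-primary part, of $\Br X$.

For an odd integer $m$, define $[m]:V_\alpha\to V_\alpha$ by $y\mapsto y+\frac{m-1}2\rho(y)$. Over $\kbar$ this is multiplication by $m$. It commutes with $\iota$ and induces a rational map $[m]$ from $X_\alpha$ to itself.

\begin{prop}\label{prop:mult}
Let $X=X_\alpha$, let $b\in\Br X$, and let $m$ be odd. Then $[m]^*b-m^2b$ is constant on the domain of definition of $[m]$.
\end{prop}

\begin{proof}
Let $V'$ be the blow-up of $V=V_\alpha$ along $T'=[m]^{-1}(T)$, which contains $T$. Then $X'=V'/\iota$ is the blow-up of $X$ at finitely many points. Let $\pi:X'\to X$ be this blow-up and let $f:X'\to X$ be the morphism induced by $[m]$. Let $\Lambda$ be the permutation module with basis the images in $\overline{X'}$ of the exceptional divisors $E_y$ of $\overline{V'}$, for $y\in T'(\kbar)$.

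\noindent\emph{Step 1:} We show that $f^*-m^2\pi^*$ on $\HH^2(\Xbar,\Z_p(1))$ is the composite of a $\Gamma_k$-equivariant map to $\Lambda\otimes\Z_p$ with the cycle class map. The pull-back of a class $x$ to the blow-up of $\overline V$ along $T$ is uniquely of the form $\omega+\sum_{y\in T(\kbar)}c_yE_y$, with $\omega\in\HH^2(\overline V,\Z_p(1))$ and $c_y\in\Z_p$. Now $[m]$ is \'etale, fixes $T$ pointwise, and multiplies $\omega$ by $m^2$. So the pull-back of $f^*x-m^2\pi^*x$ to $\overline{V'}$ is
\[
\sum_{y\in T(\kbar)}\frac{1-m^2}{2}\,c_y\cdot 2E_y\;+\sum_{\{y,\iota y\}\subset (T'\setminus T)(\kbar)}c_{[m]y}\,(E_y+E_{\iota y}).
\]
The divisors $2E_y$ and $E_y+E_{\iota y}$ occurring here are the pull-backs of the basis of $\Lambda$. Pull-back is injective on the torsion-free group $\HH^2(\overline{X'},\Z_p(1))$, and the claim follows.

\noindent\emph{Step 2:} We may assume that $b$ comes from $\tilde b\in\HH^2(X,\mu_{p^r})$. As $\HH^3(\Xbar,\Z_p)$ is torsion-free, we have $\HH^2(\Xbar,\mu_{p^r})=\HH^2(\Xbar,\Z_p(1))/p^r$. By Step 1, the geometric class of $f^*\tilde b-m^2\pi^*\tilde b$ is the class of an invariant element of $\Lambda/p^r$. Since $\Lambda$ is a permutation module, this element lifts to a divisor defined over $k$. By \eqref{eq:HS} for $X'$, the class $f^*\tilde b-m^2\pi^*\tilde b$ is the sum of the class of this divisor and a constant. Hence $f^*b-m^2\pi^*b\in\Br_0X'$. This proves the assertion at the generic point, which suffices.
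\end{proof}

The next lemma places no condition on the degree of the extension.

\begin{lemma}\label{lem:nogrowth}
Let $X\in\scrK_{k,g}$. Let $l/k$ be totally ramified at two places of good reduction for $X$ with different residue characteristics. Then $\Br X\to\Br X_l/\Br_0X_l$ is surjective.
\end{lemma}

\begin{proof}
Fix $p$, let $\mu=\mu_{p^\infty}$, and let $K/k$ be the Galois extension cut out by $\HH^2(\Xbar,\mu)$. One of the two places does not divide $p$, and $K$ is unramified there. So $l$ and $K$ are linearly disjoint, and $\Gamma_l$ and $\Gamma_k$ have the same invariants in $\HH^2(\Xbar,\mu)$. Also $\HH^3(k,\mu)=\HH^3(k,\G_m)\{p\}=0$. By \eqref{eq:HS} over $k$ and over $l$, the group $\HH^2(X_l,\mu)$ is generated by the images of $\HH^2(X,\mu)$ and $\HH^2(l,\mu)$.
\end{proof}

\section{From rational points to $0$-cycles of arbitrary degree}\label{sec:transfer}

For a family $z=(z_v)$ of local $0$-cycles of the same degree on $X$, and for $b\in\Br X$, we write $\langle z,b\rangle\in\Q/\Z$ for the Brauer-Manin pairing. It vanishes for $b\in\Br_0X$. In this section $\mathscr B(X)$ stands either for $\Br X$ or for $\Br X\{d\}$ with a fixed $d$.

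\begin{defn}[cf.\ \cite{Liang}]
The $\mathscr B$-obstruction to the \defi{Hasse principle} for $0$-cycles of degree $\delta$ is the only one if $X$ has a $0$-cycle of degree $\delta$ whenever there is a family $z$ of degree $\delta$ orthogonal to $\mathscr B(X)$. The obstruction to \defi{weak approximation} is the only one if, for every such $z$, every $n>0$ and every finite set $S$ of places, this $0$-cycle can be chosen to agree with $z_v$ in $\CH_0(X_{k_v})/n$ for all $v\in S$.
\end{defn}

Let $X\in\scrK_{k,g}$. Choose a finite subgroup $B\subset\mathscr B(X)$ that generates $\mathscr B(X)$ modulo constants. Let $S_X$ be a finite set of places, containing the archimedean ones, outside which $X$ has local points and a smooth proper model to which $B$ extends. For $v\notin S_X$, the elements of $B$ vanish at all points of $X$ over finite extensions of $k_v$.

\begin{lemma}\label{lem:field}
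Let $S\supset S_X$ be finite. For $v\in S$, let $z_v$ be an effective $0$-cycle of degree $\Delta>0$ on $X_{k_v}$. Suppose that, for each $b\in B$, the sum over $v\in S$ of the local pairings of $z_v$ with $b$ is zero. Then for infinitely many $l/k$ of degree $\Delta$ there is a point $(x_w)\in X(\A_l)^{\mathscr B(X_l)}$ such that, for each $v\in S$, the push-forward of $\sum_{w\mid v}x_w$ is $z_v$.
\end{lemma}

\begin{proof}
Write $z_v$ as a sum of closed points, with repetitions, and let $l_v$ be the product of their residue fields. This is an \'etale $k_v$-algebra of degree $\Delta$, and $X$ has a tautological $l_v$-point. Choose a monic polynomial over $k$ that is close to a defining polynomial of $l_v$ for each $v\in S$, and is Eisenstein at two places outside $S$ with different residue characteristics. By Krasner's lemma it defines a field $l$ with $l\otimes k_v\cong l_v$ for $v\in S$. Complete the tautological points to an adelic point of $X_l$. This point is orthogonal to $B$, and hence to $\mathscr B(X_l)$ by Lemma~\ref{lem:nogrowth}. Varying the two auxiliary places gives infinitely many fields. (If $\Delta=1$ the only field is of course $k$.)
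\end{proof}

\begin{thm}\label{thm:transfer}
Let $X\in\scrK_{k,g}$. Suppose that, for all finite extensions $l/k$, the $\mathscr B$-obstruction to the Hasse principle (respectively, to weak approximation) is the only one for rational points on $X_l$. Then the same holds for $0$-cycles of degree $\delta$ on $X$, for every $\delta\in\Z$.
\end{thm}

\begin{proof}
Let $z$ be a family of degree $\delta$ orthogonal to $\mathscr B(X)$. Let $S\supset S_X$ be finite and let $n$ be a positive multiple of $\#B$. Fix a closed point $x_0$ of $X$, of degree $\delta_0$. For each $v\in S$, add to $z_v$ a multiple of its negative part by $n\delta_0$, and then a suitable multiple of $nx_0$. We obtain effective cycles $z'_v\equiv z_v\pmod n$ of a common degree $\Delta>1$ with $\Delta\equiv\delta\pmod{n\delta_0}$.

Lemma~\ref{lem:field} and the hypothesis give a point $x\in X(l)$ with $[l:k]=\Delta$. Subtracting a multiple of $nx_0$ from its push-forward gives a $0$-cycle of degree $\delta$. For weak approximation, take $x$ close to $x_w$ at the places above $S$, and use that the class of a local point in $\CH_0/n$ is locally constant \cite[Lemme 1.8]{Wit}.
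\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
(1) Let $z$ be a family of degree $\delta$, supported in the domain of $[3]$. The family $9z-[3]_*z$ has degree $8\delta$. By Proposition~\ref{prop:mult}, for all $b\in\Br X$ we have
\[
\langle 9z-[3]_*z,\,b\rangle=\langle z,\,9b-[3]^*b\rangle=0.
\]

(2) Take $\mathscr B=\Br$ and write $\#B=2^ac$ with $c$ odd. As $-7$ is a square in $\Z_2$, there is an odd $j$ with $j^2\equiv-7\pmod{2^a}$. Choose an adelic point $x$ whose components lie in the domains of $[c]$ and $[cj]$. The family $z=7[c]_*x+[cj]_*x$ is effective of degree $8$. By Proposition~\ref{prop:mult}, we have $\langle z,b\rangle=c^2(7+j^2)\langle x,b\rangle=0$ for all $b\in B$. Now apply Lemma~\ref{lem:field}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
By \cite[Theorem 1.7]{CV}, the Brauer-Manin set of a Kummer variety is non-empty as soon as its $2$-primary Brauer-Manin set is. So (1) is Theorem~\ref{thm:transfer} with $d=2$. Parts (2) and (3) then follow from Theorem~\ref{thm:eight}.
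\end{proof}

\section{Controlling the Selmer groups of twisted Prym varieties}\label{sec:Selmer}

In this section, a \defi{cover} is a ramified double cover $\pi:C\to Y$ of smooth, projective, geometrically integral curves over $k$, together with a point $c\in Y(k)$ that lifts to $C(k)$. Let $J$ be the Jacobian of $Y$. Let $R$ be the set of geometric branch points, which we identify with the ramification points. The Prym variety $B$ is the kernel of the norm map $\Pic_C\to\Pic_Y$. The fibre $P$ of this map above $c$ is a torsor under $B$ with a rational point. For $t\in k^\times$, the twist $C^t\to Y$ has Prym variety $B^t$, and the fibre above $c$ is $P^t$. The divisor $\pi^*c$ shows that the class of $P^t$ is killed by $2$.

We recall some facts from \cite[\S\S2--3]{Mum}. The principal polarisation of the Jacobian of $C$ restricts to a polarisation $\psi:B\to B^\vee$, whose kernel is
\[
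M=\pi^*J[2]\cong J[2].
\]
Hence there is an isogeny $\phi:B^\vee\to B$ with $\phi\psi=2$. Its kernel is
\[
N=\psi(B[2])\cong\{\text{subsets of $R$ of even size}\}/\{\emptyset,R\}.
\]
The modules $M$ and $N$ do not change under twisting. For a place $v$, let $L_v^t(M)\subset\HH^1(k_v,M)$ and $L^t_v(N)\subset\HH^1(k_v,N)$ be the images of the Kummer maps for the twists of $\psi$ and $\phi$. These local conditions define Selmer groups $\Sel^t(M)$ and $\Sel^t(N)$. Both isogenies are self-dual, so $M$ and $N$ carry perfect pairings, independent of $t$. By local duality, each $L^t_v$ is its own annihilator.

\begin{defn}
A cover is \defi{good} at an odd place $v$ if it extends to a double cover of smooth projective curves over $\calO_v$ with \'etale branch locus. It is \defi{mild} at an odd place $v$ if the geometric component groups of the N\'eron models of $B$ and $B^\vee$ at $v$ have odd order. A cover that is good at $v$ is mild at $v$.
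\end{defn}

\begin{lemma}\label{lem:local}
Let $t\in k^\times$ and let $v$ be an odd place.
\begin{enumerate}
\item If the cover is mild at $v$ and $v(t)$ is even, then $L_v^t(M)$ and $L^t_v(N)$ are the unramified subgroups, and $P^t(k_v)\neq\emptyset$.
\item Suppose that the cover is good at $v$, that $v(t)$ is odd, and that Frobenius has no non-zero fixed vector in one of $M$ and $N$. Then the local condition for the other module meets the unramified subgroup trivially.
\item If some $r\in R$ is defined over $k_v$ and $c-r\in2J(k_v)$, then $P^t(k_v)\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the maximal unramified extension of $k_v$.

(1) The twist is trivial over $K$, and $B(K)$ and $B^\vee(K)$ are $2$-divisible. So $\psi$ and $\phi$ are surjective on $K$-points, and the local conditions consist of unramified classes. Equality holds because the unramified subgroup is also its own annihilator. The torsor $P^t$ has a $K$-point, and $\HH^1(K/k_v,B^t(K))$ has odd order by \cite[Proposition I.3.8]{Mil}. Hence $P^t$ is trivial over $k_v$.

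(2) Suppose that $N$ has no non-zero fixed vector; the other case is symmetric. Inertia acts by $-1$ on the $2$-power torsion of the twists of $B$ and $B^\vee$, so their $2$-power torsion points over $K$ are killed by $2$. As $v$ is odd, every element of $L_v^t(M)$ is therefore the Kummer class of some $x\in B^\vee[2](k_v)$. If this class is unramified, then $x=\psi(y)$ for a $2$-power torsion point $y\in B^t(K)$. Thus $y\in B[2]$ and $x\in N$, so $x=0$.

(3) If $c-r=2y$, then $r+\pi^*y$ is a $k_v$-point of $P^t$.
\end{proof}

\begin{lemma}\label{lem:global}
Assume $(\Sha)$. Suppose that $4$ divides $\#R$, that $t$ is totally positive, and that $P^t$ is everywhere locally soluble. If $\Sel^t(M)=0$ and $\#\Sel^t(N)\leq2$, then $C^t$ has a $0$-cycle of degree $1$.
\end{lemma}

\begin{proof}
By the Riemann-Hurwitz formula, $g(C)-1$ is even. So a multiple of $\pi^*c$ has degree $g(C)-1$, and the Jacobian of $C^t$ has a theta divisor defined over $k$. Thus $\psi$ comes from a line bundle on $B^t$. By a theorem of Tate (see \cite{PS}), the Cassels-Tate pairing $\langle x,\psi y\rangle$ on $\Sha(B^t)\{2\}$ is then alternating.

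Since $\Sel^t(M)=0$, the map $\psi:\Sha(B^t)\{2\}\to\Sha((B^t)^\vee)\{2\}$ is injective. These finite groups are dual to each other, so $\psi$ is bijective and the alternating pairing is perfect. Hence $\Sha(B^t)[2]$ has even dimension. But $\psi$ embeds it in the kernel of $\phi$ on $\Sha((B^t)^\vee)$, which is a quotient of $\Sel^t(N)$. So $\Sha(B^t)[2]=0$ and $P^t(k)\neq\emptyset$.

We have found a rational divisor class of degree $1$ on $C^t$. Over a $p$-adic field, a curve of period $1$ and odd genus has index $1$ \cite[Theorem 7]{Lic}. At the archimedean places $C^t$ has points. So the obstruction in $\Br k$ to representing our class by a divisor vanishes locally everywhere, and hence vanishes.
\end{proof}

We will need two facts from group theory.

\begin{lemma}\label{lem:groups}\leavevmode
\begin{enumerate}
\item Let $Q$ be a quadratic form, with non-degenerate bilinear form, on an $\F_2$-space $M$ of dimension at least $8$. Then $\HH^1(\Orth(Q),M)=0$, and $\Orth(Q)$ has elements with fixed spaces of dimensions $0$ and $1$.
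\item Let $n=\#R\geq8$ be even. Then $\#\HH^1(\Sym(R),N)\leq2$. Permutations of cycle types $(1,n-1)$ and $(1,1,n-2)$ have fixed spaces in $N$ of dimensions $0$ and $1$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call $x$ non-singular if $Q(x)=1$. The reflections $r_x(y)=y+\langle y,x\rangle x$ in non-singular vectors form one conjugacy class, which generates $\Orth(Q)$. The fixed space of a product of reflections in linearly independent vectors is the orthogonal complement of these vectors. This gives the required elements.

Let $s$ be a cocycle. Its restriction to $\langle r_x\rangle$ gives a class in $x^\perp/\F_2x$ fixed by the centraliser of $r_x$. The centraliser induces all symplectic transvections on this space, so the class is zero. Thus $s(r_x)=\lambda(x)x$ for some $\lambda(x)\in\F_2$. We claim that $\sum\lambda(x_i)=0$ whenever non-singular vectors $x_1,\dots,x_j$ have sum zero. Below we use that every affine subspace of codimension at most $3$ contains a non-singular vector.

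For $j=3$ the claim follows from $r_{x_1}r_{x_2}r_{x_1}=r_{x_3}$. For $j=4$ we may assume that the $x_i$ are distinct, so that the partial sums $x_1$, $x_1+x_2$ and $x_1+x_2+x_3$ are independent. Choose a non-singular $y$ with $\langle y,p\rangle=Q(p)$ for each of these sums $p$. Then each $y+p$ is non-singular, and four applications of the case $j=3$ give the claim. For $j\geq5$ we shorten the relation. This is immediate if $x_1+x_2$ is zero or non-singular. Otherwise, choose a non-singular $y$ with $\langle y,x_1+x_2\rangle=0$ and $\langle y,x_3\rangle=1$. By the previous cases we may replace $x_1,x_2,x_3$ by $x_1+x_2+y$ and $y+x_3$.

So $\lambda$ is the restriction of a linear form $\langle x_0,\cdot\rangle$, and $s$ is the coboundary of $x_0$.

(2) As modules for the stabiliser $S_{n-1}$ of a point, $N\oplus\F_2\cong\F_2^{n-1}$. This gives the fixed spaces and, by Shapiro's lemma, $\HH^1(S_{n-1},N)=0$. A cocycle vanishing on $S_{n-1}$ is determined by its value at the transposition $(n-1\ \,n)$. This value lies in $N^{S_{n-2}}$, which has dimension $1$.
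\end{proof}

Recall also that both modules in Lemma~\ref{lem:groups} are absolutely simple.

\begin{defn}\label{def:large}
A cover is \defi{large} if it has the following properties.
\begin{enumerate}
\item[(a)] We have $\dim M\geq8$, $\#R\geq8$ and $4\mid\#R$. The image of $\Gamma_k$ in $\Aut(M)\times\Sym(R)$ is $\Orth(Q)\times\Sym(R)$, for a quadratic form $Q$ refining the Weil pairing on $J[2]$.
\item[(b)] For distinct $r,r'\in R$, the class of $r-r'$ is not in $2J(k(R))$.
\item[(c)] There are two places, called \defi{special}, at which the cover is mild and the images of inertia are generated by $(\text{a reflection},1)$ and by $(1,\text{a transposition})$ respectively.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:twist}
Assume $(\Sha)$. Let $C_1$ and $C_2$ be large covers, each good at the special places of the other. Let $E/k$ be a finite multiquadratic extension and let $a\in k^\times\cap E^{\times2}$. Suppose that every place which does not split completely in $E$ is odd, is unramified in $E$, and is a place at which at least one of the covers is good. Then there is $t\in k^\times$, of even valuation at all such places, for which $C_1^t$ and $C_2^{at}$ both have $0$-cycles of degree $1$.
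\end{prop}

\begin{proof}
We attach the index $i$ to the objects associated with $C_i$, and let $K=k(M_1,R_1,M_2,R_2)$. Let $\Sigma_0$ be the set of the four special places. By (c), if $F/k$ is Galois and unramified at $\Sigma_0$, then
\begin{equation}\label{eq:product}
\Gal(KF/k)=\Orth(Q_1)\times\Sym(R_1)\times\Orth(Q_2)\times\Sym(R_2)\times\Gal(F/k).
\end{equation}
Indeed, the inertia groups above each special place generate one of the first four factors. In particular \eqref{eq:product} holds for $F=E$, which is everywhere unramified.

Call $\gamma\in\Gamma_k$ \defi{silent} if it is trivial on $E$ and, for both $i$, it has no non-zero fixed vector in $M_i$ and has cycle type $(1,\#R_i-1)$ on $R_i$. A place is silent if both covers are good there and its Frobenius is silent. At a silent place the four modules $M_i,N_i$ have trivial $\HH^1$, and all twists of $P_1$ and $P_2$ are soluble by Lemma~\ref{lem:local}(3).

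Call $t\in k^\times$ \defi{suitable} if it is totally positive, if it has even valuation at $\Sigma_0$ and at all places not split completely in $E$, and if $P_1^t$ and $P_2^{at}$ are everywhere locally soluble.

\noindent\emph{Step 1: Prescribing local classes.} Let $\Sigma\supset\Sigma_0$ be a finite set of places outside which both covers are good. Let $F$ be the maximal multiquadratic extension of $k$ unramified outside $\Sigma\setminus\Sigma_0$. It is finite and contains $E$. Let $y$ be an id\`ele whose Artin symbol is trivial on $E$. By \eqref{eq:product} and Chebotarev's theorem, there are infinitely many silent places $q'$ whose Frobenius in $\Gal(F/k)$ is the Artin symbol of $y$. Let $\varpi_{q'}$ be the id\`ele given by a uniformiser at $q'$. Then $y\varpi_{q'}$ has trivial Artin symbol on $F$. By class field theory there is $u\in k^\times$ that agrees with $y$ modulo squares at the places of $\Sigma\setminus\Sigma_0$, and whose valuations agree with those of $y\varpi_{q'}$ modulo $2$ at all other places.

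\noindent\emph{Step 2: There is a suitable $t$.} Put $y_v=a$ if $v$ does not split completely in $E$ and $C_2$ is not good at $v$, and put $y_v=1$ otherwise. All valuations of $y$ are even, so its Artin symbol is trivial on $E$. Let $t$ be the element given by Step 1. At a place of $\Sigma\setminus\Sigma_0$, each of the two covers is either twisted trivially, or is good and twisted by an unramified character. At the other places, apart from the silent place $q'$, both covers are mild and both twists are unramified. So $t$ is suitable by Lemma~\ref{lem:local}(1).

\noindent\emph{Step 3: Choosing a Frobenius element.} Let $G$ be one of the four modules, and let $s\in\HH^1(k,G)$ have non-zero restriction to $\Gamma'=\Gamma_{KE}$. We drop the index $i$ of the cover to which $G$ belongs. Choose $\gamma_0\in\Gamma_k$ with the same components in \eqref{eq:product} as a silent element, except in the factor acting on $G$. In that factor, take an element from Lemma~\ref{lem:groups} with a fixed space of dimension $1$. Then $\gamma_0$ fixes some $r\in R$. Let $z_r\in\HH^1(k(r),M)$ be the Kummer class of $c-r$. We claim that there is $\gamma\in\Gamma'\gamma_0$ with
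\[
s(\gamma)\notin(\gamma-1)G\quad\text{and}\quad z_r(\gamma)\in(\gamma-1)M.
\]

If $G=N$, the second condition is automatic. The first can be met because $s(\Gamma')=N$, the module $N$ being simple.

If $G=M$, it suffices to show that $(s,z_r):\Gamma'\to M^2$ is surjective. The image is stable under $\Orth(Q)$, and $M$ is absolutely simple. So if the map is not surjective, then $z_r=\epsilon s$ on $\Gamma'$ for some $\epsilon\in\F_2$. Conjugating by elements of $\Gamma_k$ gives $z_{r'}=\epsilon s$ on $\Gamma'$ for all $r'\in R$. Thus the Kummer class of $r-r'$ vanishes over $KE$. As $\HH^1(KE/k(R),M)=0$ by \eqref{eq:product} and Lemma~\ref{lem:groups}(1), it already vanishes over $k(R)$. This contradicts (b), and proves the claim.

\noindent\emph{Step 4: Lowering the Selmer groups.} Choose a suitable $t$ for which the sum of the dimensions of
\[
\Sel^t(M_1),\quad\Sel^t(N_1),\quad\Sel^{at}(M_2),\quad\Sel^{at}(N_2)
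\]
is minimal. Suppose that one of these groups, with coefficients $G$, contains a class $s$ that is non-zero on $\Gamma'$. Enlarge $\Sigma$ to contain the places where $t$ has odd valuation. By Chebotarev's theorem there is a place $q\notin\Sigma$ whose Frobenius has the properties of $\gamma$ in Step 3. It splits completely in $E$. Apply Step 1 to $y=\varpi_q$, obtaining $u$ and a silent place $q'$.

The element $tu$ is suitable, by Lemma~\ref{lem:local}(3) at $q$ and $q'$, and by Lemma~\ref{lem:local}(1) at the other places outside $\Sigma\setminus\Sigma_0$. Replacing $t$ by $tu$ changes no local condition, except the one for $G$ at $q$. So three of the Selmer groups stay the same. Let $s'$ lie in the new Selmer group for $G$. Global reciprocity shows that the localisations $s_q$ and $s'_q$ are orthogonal. Now $s_q$ spans $\HH^1_\ur(k_q,G)$, which is its own annihilator. Hence $s'_q$ is unramified, and $s'_q=0$ by Lemma~\ref{lem:local}(2). The new Selmer group is therefore contained in the old one and does not contain $s$. This contradicts minimality.

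So each of the four Selmer groups lies in $\HH^1(KE/k,G)$. By \eqref{eq:product} and Lemma~\ref{lem:groups}, this group is zero for $G=M_i$ and has order at most $2$ for $G=N_i$. Since $t$ and $a$ are totally positive, Lemma~\ref{lem:global} applies to both curves.
\end{proof}

\section{Constructing large covers on Hilbert squares of Kummer varieties}\label{sec:curves}

Let $\alpha\in\HH^1(k,A[2])$. Let $S$ be the set of places that are not odd, or are of bad reduction for $A$, or at which $\alpha$ is ramified. The constructions below use only blow-ups with smooth centres and quotients by involutions. They can therefore be carried out over the ring of $S$-integers, compatibly with reduction.

Let $H_\alpha$ be the Hilbert scheme of subschemes of length $2$ of $X_\alpha$. It is the quotient of the blow-up of $X_\alpha\times X_\alpha$ along the diagonal by the exchange of factors. It is smooth and projective of dimension $2g$. It is also geometrically simply connected, because the quotient of a simply connected manifold by an involution with a fixed point is simply connected. Let $H_\alpha^\circ$ be the open subset on which $A[2]$ acts freely. Let $Z_\alpha\subset H_\alpha$ be the set of pairs of distinct points fixed by the same non-zero element of $A[2]$. Both subsets are stable under $A[2]$.

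Fix a non-zero $e\in A[2](k)$, and let $\sigma$ denote translation by $e$. Its fixed locus on $X_\alpha$ is the finite scheme $\rho^{-1}(e)/\iota$, which is disjoint from the exceptional divisor. In particular $Z_\alpha$ is finite. The fixed locus of $\sigma$ on $H_\alpha$ consists of isolated points lying in $Z_\alpha$, together with the closure of the set of pairs $\{x,\sigma x\}$. This closure is smooth and geometrically irreducible of dimension $g$. Its irreducibility is our reason for working with $H_\alpha$ rather than $X_\alpha$.

Let $H'$ be the blow-up of $H_\alpha$ along this component, and let $W=H'/\sigma$. Then:
\begin{itemize}
\item $W$ has finitely many singular points. It is Gorenstein, since $-1$ has determinant $1$ in dimension $2g$.
\item The smooth locus of $W$ is geometrically simply connected.
\item Over the smooth locus, $H'\to W$ is branched along a smooth, projective, geometrically irreducible divisor $D$.
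\item The image $Z\subset W$ of the preimage of $Z_\alpha$ in $H'$ contains the singular points, and has codimension at least $g+1\geq3$.
\end{itemize}

Fix $h\in H_\alpha^\circ(k)$, with image $c\in W(k)$, and a relatively ample line bundle $\calL$ on the model of $W$. Let $m=2g-1$ and put
\[
\calL_1=\dots=\calL_{m-1}=\calL^{2j},\qquad\calL_m=\omega_W\otimes\calL^{2j}.
\]
Here $j$ is fixed so large that, on all fibres, these bundles and $\calL^j$ have no higher cohomology and separate jets of order $10$. Consider the affine space of tuples $(s_1,\dots,s_m)$, where $s_i$ is a section of $\calL_i$ vanishing at $c$. Let $U$ be the dense open subset of tuples whose zero locus $Y$ is a smooth curve, disjoint from $Z$ and transversal to $D$. For $u\in U(k)$, the preimage $C\subset H'$ of $Y$ is a cover in the sense of Section~\ref{sec:Selmer}, and it maps $\sigma$-equivariantly to $H_\alpha$.

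For $v\notin S$, let $U_v\subset U(k_v)$ be the open set of integral tuples whose reduction has the same three properties. If $u\in U_v$, then the cover is good at $v$, and no point of $C$ over $\kbar_v$ reduces into $Z_\alpha$.

\begin{lemma}\label{lem:bertini}
Each $u\in U(k)$ lies in $U_v$ for almost all $v$. If $v\notin S$ and $h$ does not reduce into $Z_\alpha$ at $v$, then $U_v$ becomes non-empty over every extension of $k_v$ with sufficiently large residue field.
\end{lemma}

\begin{proof}
The first assertion follows by spreading out. For the second, $c$ reduces to a point outside $Z$. By Bertini's theorem the three properties define a non-empty open subset of an affine space over the residue field. This subset has points over all sufficiently large finite fields, and these points lift.
\end{proof}

\begin{prop}\label{prop:large}
Let $\Sigma$ be a finite set of places, and for each $v\in\Sigma$ choose a non-empty open subset of $U(k_v)$. There is $u\in U(k)$ lying in all these subsets whose cover is large, with special places outside $\Sigma$.
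\end{prop}

\begin{proof}
The number $\#R=D\cdot\calL_1\cdots\calL_m$ is divisible by $4$, since $m\geq3$. For large $j$, both $\#R$ and $\dim M$ are at least $8$. By adjunction, $\omega_W\otimes\calL^{jm}$ restricts to a theta characteristic on $Y$. This gives a quadratic form $Q$ on $J[2]$ preserved by the arithmetic fundamental group of $U$.

By Bertini's theorem, over $\kbar$ there are tuples of the following two types whose zero loci avoid $Z$.
\begin{enumerate}
\item[(I)] $Y$ is irreducible and transversal to $D$, and its only singularity is a node lying outside $D\cup\{c\}$.
\item[(II)] $Y$ is smooth, and is transversal to $D$ except for one simple tangency.
\end{enumerate}

\noindent\emph{Step 1: The geometric monodromy group is $\Orth(Q)\times\Sym(R)$.} We work over the complex numbers. General sections $s_1,\dots,s_{m-1}$ vanishing at $c$ cut out a smooth surface $W_2$, disjoint from $Z$, which meets $D$ in a smooth irreducible curve. This surface is a deformation of a general complete intersection. So it is simply connected, by the Lefschetz theorem for the smooth locus of $W$ \cite[Part II, \S5.1]{GM}.

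Now vary $s_m$. The curves $Y$ form a very ample linear system on the blow-up of $W_2$ at $c$. Their vanishing cycles are conjugate up to sign and generate $\HH_1(Y,\Z)$. The system contains a curve with an $E_6$ singularity and induces its versal deformation, so some six vanishing cycles have intersection diagram $E_6$. We use a theorem of Janssen \cite{Jan}, in the form \cite[Th\'eor\`eme 3]{Bea}: the monodromy group of a unimodular alternating vanishing lattice containing such a configuration is either the full symplectic group or the stabiliser of a quadratic refinement modulo $2$. Hence the monodromy group of $J[2]$ is $\Orth(Q)$.

The monodromy group of $R$ is that of the hyperplane sections of the irreducible curve $W_2\cap D$, which is $\Sym(R)$. A loop around a member of type (II) acts trivially on $J[2]$ and by a transposition on $R$. Its conjugates generate $1\times\Sym(R)$, so the monodromy group is the full product.

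\noindent\emph{Step 2: The generic member has property \textup{(b)}.} Take $s_1$ to be a product of two general sections of $\calL^j$, the first of which vanishes at $c$. Then $Y$ is a union of two smooth curves. They meet transversally in $\nu=\calL^j\cdot\calL^j\cdot\calL_2\cdots\calL_m$ points, and $\nu$ is even. Each of them meets $D$, transversally and away from the nodes.

A general smoothing over $\kbar[[x]]$ is regular, and its branch points are defined over $\kbar((x))$. The component group of its Jacobian is $\Z/\nu$, generated by the difference of two branch points $r,r'$ on different components \cite[\S9.6]{BLR}. So $r-r'$ is not divisible by $2$ over $\kbar((x))$. It is then not divisible by $2$ at the generic point of the \'etale cover of $U$ that splits $R$, since a generic section of a finite \'etale scheme over a normal base extends to the whole base. By Step 1, the same holds for all pairs of branch points.

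\noindent\emph{Step 3: Special places.} Fix a tuple of type (I) or (II). For almost all places $v$ that split completely in its field of definition, its reduction has the same type. Since the linear system has no base point at the node or the point of tangency, we can lift the reduction to $\calO_v$ so that the model of $C$ is regular. This is a condition modulo the square of the maximal ideal, and so defines a non-empty open subset of $U(k_v)$.

For such a lift, $C$ and $Y$ are semistable. In type (I), inertia acts trivially on $R$, and by a reflection on $J[2]$ by the Picard-Lefschetz formula. In type (II), it acts trivially on $J[2]$ and by a transposition on $R$. The special fibres of $C$ and $Y$ have two nodes and one node in type (I), and one node and none in type (II). In both cases $B$ has toric rank at most $1$.

So if $\gamma$ generates tame inertia, then $\gamma-1$ has rank at most $1$ on the $2$-adic Tate module of $B$. It is non-zero modulo $2$, because $\gamma$ acts non-trivially on $M$ or on $N$. Its cokernel is therefore torsion-free, and likewise on the dual module. The torsion subgroups of these cokernels are the $2$-primary parts of the component groups of $B$ and $B^\vee$ \cite[Expos\'e IX, \S11]{SGA7}. Hence the cover is mild at $v$.

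\noindent\emph{Step 4:} Choose one place of each type outside $\Sigma$. Hilbert's irreducibility theorem with weak approximation \cite{Eke} gives $u\in U(k)$ satisfying all the local conditions, and preserving the Galois group of the extension generated by $J[2]$, by $R$, and by the halves of the differences of branch points. Steps 1, 2 and 3 give (a), (b) and (c).
\end{proof}

\section{From the finiteness of Tate-Shafarevich groups to $0$-cycles}\label{sec:main}

We apply Proposition~\ref{prop:twist} once for each element of a basis of $A[2]$. The following definition records what has to be preserved from one application to the next. Fix a finite multiquadratic extension $E/k$, and call a place \defi{non-split} if it does not split completely in $E$. Over an extension $l$ of $k$, these notions refer to $El/l$.

\begin{defn}
A pair $(\alpha_1,\alpha_2)$ of classes in $\HH^1(k,A[2])$ is \defi{admissible} if there are points $h_i\in H^\circ_{\alpha_i}(k)$ such that, for every non-split place $v$:
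\begin{enumerate}
\item $v$ is odd, $A$ has good reduction at $v$, and $E$, $\alpha_1$ and $\alpha_2$ are unramified at $v$;
\item for at least one $i$, the point $h_i$ does not reduce into $Z_{\alpha_i}$ at $v$.
\end{enumerate}
\end{defn}

A non-split place of an extension lies above a non-split place of $k$. So admissibility is preserved by finite extensions.

\begin{prop}\label{prop:step}
Assume $(\Sha)$. Let $(\alpha_1,\alpha_2)$ be admissible, let $a\in k^\times\cap E^{\times2}$, and let $e\in A[2](k)$ be non-zero. There are an extension $l/k$ of odd degree and an element $t\in l^\times$ such that $(\alpha_1+t\cdot e,\ \alpha_2+(at)\cdot e)$ is admissible over $l$.
\end{prop}

\begin{proof}
Apply Section~\ref{sec:curves} to $(\alpha_i,e,h_i)$, obtaining parameter spaces $U_i$ and open sets $U_{i,v}$. By Lemma~\ref{lem:bertini}, each $U_{i,v}$ is non-empty for almost all $v$. Replace $k$ by an extension of large odd degree in which the finitely many remaining non-split places are inert. By the same lemma and admissibility, one of $U_{1,v}$ and $U_{2,v}$ is now non-empty at every non-split place $v$.

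By Proposition~\ref{prop:large}, choose $u_1\in U_1(k)$ lying in $U_{1,v}$ at each non-split place where $U_{2,v}$ is empty, whose cover $C_1$ is large. Take its special places among those where $U_{2,v}$ is non-empty. Next choose $u_2\in U_2(k)$ lying in $U_{2,v}$ at the special places of $C_1$ and at the finitely many non-split places where $u_1\notin U_{1,v}$, whose cover $C_2$ is large. Take its special places among those where $C_1$ is good. Then at every non-split place we have $u_i\in U_{i,v}$ for some $i$, and the hypotheses of Proposition~\ref{prop:twist} hold.

Let $t$ be given by that proposition, and put $\alpha_1'=\alpha_1+t\cdot e$ and $\alpha_2'=\alpha_2+(at)\cdot e$. These classes are unramified at the non-split places. The curves $C_1^t$ and $C_2^{at}$ map to $H_{\alpha'_1}$ and $H_{\alpha'_2}$. They meet the open sets $H^\circ_{\alpha'_i}$, because $C_i$ passes through $h_i$. As they have $0$-cycles of degree $1$, they have closed points of odd degree in these open sets. Hence there is an extension $l/k$ of odd degree over which both curves have rational points, with images $h'_i\in H^\circ_{\alpha'_i}(l)$.

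Finally, let $v$ be a non-split place and let $u_i\in U_{i,v}$. The twist is unramified at $v$, so no point of the $i$-th twisted curve reduces into $Z_{\alpha_i'}$. Thus $h'_i$ does not reduce into $Z_{\alpha'_i}$ at any place above $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sha}]
(1) Let $e_1,\dots,e_{2g}$ be a basis of $A[2](k)$, and write the class of $T$ as $\alpha=\sum a_i\cdot e_i$. The splitting field of $T$ is $E=k(\sqrt{a_1},\dots,\sqrt{a_{2g}})$, and the index of $T$ over $k_v$ is the local degree of $E$ at $v$. These degrees are powers of $2$, and we may assume that $\delta$ is the largest of them.

Let $S$ be the set of places that are not odd, or are of bad reduction for $A$, or are ramified in $E$. By weak approximation and Krasner's lemma, there is a field extension $k'/k$ of degree $\delta$ such that, for each $v\in S$, the algebra $k'\otimes k_v$ is a product of copies of a completion of $E$ above $v$. Then all places of $k'$ above $S$ split completely in $Ek'$.

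Over $k'$, the pair $(0,0)$ is admissible. Indeed, take for $h_1$ and $h_2$ a pair of distinct rational points on the exceptional divisor of $X_0$ above the origin. On every fibre, each non-zero element of $A[2]$ moves this divisor to a disjoint one.

Apply Proposition~\ref{prop:step} successively with $(a,e)=(a_i,e_i)$, for $i=1,\dots,2g$. The $i$-th application adds $t\cdot e_i+(a_it)\cdot e_i=a_i\cdot e_i$ to the sum of the two classes. We arrive at an extension $l/k'$ of odd degree and an admissible pair $(\alpha_1,\alpha_2)$ over $l$ with $\alpha_1+\alpha_2=\alpha$. Each $X_{\alpha_i}$ has a subscheme of length $2$ over $l$. By Lemma~\ref{lem:sum}, the variety $X_l$ has a $0$-cycle of degree $8$. So $X$ has a $0$-cycle of degree $8\delta[l:k']$. Since the index of $X$ is a power of $2$, it divides $8\delta$.

(2) The group of square classes of any completion of $k(A[2])$ has order dividing $2^{n+2}$. So (1) applies over $k(A[2])$ with $\delta=2^{n+2}$. Pushing forward to $k$ multiplies the degree by $[k(A[2]):k]$, which divides $n$.
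\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:period}]
A torsor of period $2$ under $A$ is isomorphic to $V_\alpha$ for some $\alpha\in\HH^1(k,A[2])$. Pull back the $0$-cycle of Theorem~\ref{thm:sha}(2) along the double cover $\widetilde V_\alpha\to X_\alpha$, and push it forward to $V_\alpha$.
\end{proof}

\begin{thebibliography}{CTSS26}

\bibitem[BN18]{BN18} F. Balestrieri and R. Newton, \emph{Arithmetic of rational points and zero-cycles on Kummer varieties}, arXiv:1804.05819.

\bibitem[BN21]{BN21} F. Balestrieri and R. Newton, \emph{Arithmetic of rational points and zero-cycles on products of Kummer varieties and K3 surfaces}, Int. Math. Res. Not. (2021); arXiv:1805.12538.

\bibitem[Bea86]{Bea} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. 1194, Springer, 1986, 8--18.

\bibitem[BLR90]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

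\bibitem[CTSS26]{CTSS} J.-L. Colliot-Th\'el\`ene, F. Scavia and A. N. Skorobogatov, \emph{Zero-cycles on surfaces dominated by products of hyperelliptic curves}, arXiv:2607.18906.

\bibitem[CV18]{CV} B. Creutz and B. Viray, \emph{Degree and the Brauer-Manin obstruction}, with an appendix by A. N. Skorobogatov, Algebra Number Theory 12 (2018), 2445--2470.

\bibitem[Eke90]{Eke} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Birkh\"auser, 1990, 241--249.

\bibitem[GM88]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Har19]{Har} Y. Harpaz, \emph{Second descent and rational points on Kummer varieties}, Proc. Lond. Math. Soc. 118 (2019), 606--648.

\bibitem[HS16]{HS} Y. Harpaz and A. N. Skorobogatov, \emph{Hasse principle for Kummer varieties}, Algebra Number Theory 10 (2016), 813--841.

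\bibitem[HP15]{HP} D. Holmes and R. Pannekoek, \emph{The Brauer-Manin obstruction on Kummer varieties and ranks of twists of abelian varieties}, Bull. Lond. Math. Soc. 47 (2015), 565--574.

\bibitem[Ier21]{Ier} E. Ieronymou, \emph{The Brauer-Manin obstruction for zero-cycles on K3 surfaces}, Int. Math. Res. Not. (2021); arXiv:1804.03908.

\bibitem[Jan83]{Jan} W. A. M. Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. 266 (1983), 115--133.

\bibitem[Lia13]{Liang} Y. Liang, \emph{Arithmetic of $0$-cycles on varieties defined over number fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 35--56.

\bibitem[Lic69]{Lic} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. 7 (1969), 120--136.

\bibitem[LvL09]{LvL} A. Logan and R. van Luijk, \emph{Nontrivial elements of Sha explained through K3 surfaces}, Math. Comp. 78 (2009), 441--483.

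\bibitem[MR10]{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010), 541--575.

\bibitem[Mil06]{Mil} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[Mor25]{Mor} A. Morgan, \emph{Hasse principle for Kummer varieties in the case of generic $2$-torsion}, Proc. Lond. Math. Soc. (2025).

\bibitem[Mum74]{Mum} D. Mumford, \emph{Prym varieties I}, Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem[PS99]{PS} B. Poonen and M. Stoll, \emph{The Cassels-Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999), 1109--1149.

\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[SSD05]{SSD} A. N. Skorobogatov and P. Swinnerton-Dyer, \emph{$2$-descent on elliptic curves and rational points on certain Kummer surfaces}, Adv. Math. 198 (2005), 448--483.

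\bibitem[SZ17]{SZ} A. N. Skorobogatov and Yu. G. Zarhin, \emph{Kummer varieties and their Brauer groups}, Pure Appl. Math. Q. 13 (2017), 337--368.

\bibitem[Spa56]{Spa} E. Spanier, \emph{The homology of Kummer manifolds}, Proc. Amer. Math. Soc. 7 (1956), 155--160.

\bibitem[Wit12]{Wit} O. Wittenberg, \emph{Z\'ero-cycles sur les fibrations au-dessus d'une courbe de genre quelconque}, Duke Math. J. 161 (2012), 2113--2166.

\end{thebibliography}

\end{document}
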